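\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{op}[lemma]{Open Problem}

\title[Rotational translators: short proofs]{Rotational translators of fully nonlinear curvature flows: Short proofs of classification and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Translating solitons; Bowl soliton; Catenoidal translators; Legendre transform.}

\begin{document}

\begin{abstract}
Torres Santaella determined the asymptotics of convex rotational ends of translators for homogeneous curvature flows, classified the catenoidal translators, and proved rigidity theorems for the bowl. We give short proofs of his four main theorems, under weaker hypotheses.

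Each side of a catenoid is parametrized by its normalized rotational curvature. This gives one scalar equation, monotone in the unknown, which treats the neck and every continuation without barriers. Rigidity comes from the weak maximum principle for the odd part of the Legendre transform, and needs neither moving planes nor the growth rate of the bowl. A nondegenerate end is expanded to any order in a single step.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of $\rr^{n+1}$, $n\geq2$, moves by an extrinsic geometric flow when its normal speed is a given function $\gamma$ of its principal curvatures $\lambda$. In this paper $\gamma$ is defined on an open symmetric cone $\Gamma\supset\Gamma_+=(0,\infty)^n$. It is positive, symmetric, of class $\mathcal C^1$ and homogeneous of degree $\alpha>0$, and its partial derivatives are positive. A \emph{$\gamma$-translator} is a $\mathcal C^2$ hypersurface with unit normal $\nu$ such that $\lambda\in\Gamma$ and
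\begin{equation}\label{eq:translator}
\gamma(\lambda)=\langle\nu,e_{n+1}\rangle .
\end{equation}
It is \emph{convex} if $\lambda\in\overline\Gamma_+$ and \emph{strictly convex} if $\lambda\in\Gamma_+$. For the graph of $u$, these conditions mean $D^2u\geq0$ and $D^2u>0$.

Torres Santaella \cite[Theorems A--D]{TS} described the rotational translators at this level of generality and used them to prove rigidity results. Our purpose is to prove these four theorems more simply. No result of \cite{TS} is used.

\subsection{Background}
For the mean curvature, the convex rotational translator is the bowl of Altschuler--Wu \cite{AW}. Clutterbuck--Schn\"urer--Schulze \cite{CSS} expanded it at infinity and constructed the catenoidal, or winglike, translators. Catenoids for the elementary symmetric functions appear in \cite{LP,LF}.

Rengaswami \cite[Theorem 1.1 and Sections 3, 4 and 8]{R} proved that every $\gamma$ has a \emph{bowl-type solution} $B$. This is a strictly convex translator, the graph of $u_B(|x|)$, where $u_B\in\mathcal C^2([0,R_\gamma))$, $u_B'(0)=0$, and $R_\gamma\leq\infty$ is maximal. It is \emph{entire} if $R_\gamma=\infty$.

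We use his form of the rotational equation. Put
\[
\widetilde\gamma(x,y)=\gamma(x,y,\ldots,y),\qquad \beta=\frac{\alpha-1}{2\alpha},\qquad f(v)=\frac{v}{(1+v^2)^\beta}.
\]
For a rotational graph with slope $v=u'(r)$, equation \eqref{eq:translator} becomes
\begin{equation}\label{eq:slope}
v'=(1+v^2)^{1+\beta}g(y),\qquad y=\frac{f(v)}{r},
\end{equation}
where $x=g(y)$ is a branch of the curve $\widetilde\gamma=1$. The variable $y$ is the \emph{phase}. The part of this curve in the open positive quadrant is the graph of a function $g_+$ over an open interval $I$. A \emph{positive end} is a solution of \eqref{eq:slope} with $g=g_+$ and $y\in I$, on a maximal interval $[r_0,r_+)$ with $r_0>0$.

The function $\gamma$ is \emph{normalized $1$-nondegenerate} if $(0,1,\ldots,1)\in\Gamma$ and $\widetilde\gamma(0,1)=1$. It is \emph{$1$-degenerate} if $\widetilde\gamma(x,1)\to0$ as $x\to0^+$. We write $F\sim G$ when $F/G\to1$.

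\subsection{Results}
The theorems carry the same letters as in \cite{TS}.

\begin{maintheorem}\label{thm:A}
Let $v$ be a positive end. In \textup{(ii)} and \textup{(iii)}, let $\gamma$ be $1$-degenerate with $g_+(y)\sim cy^{-k}$ as $y\to\infty$, where $c,k>0$, and put $\kappa=(k+1-2\alpha)/\alpha$. In each case $r_+=\infty$, and the following holds as $r\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma$ is normalized $1$-nondegenerate and $\widetilde\gamma$ is $\mathcal C^m$ near $(0,1)$, $m\geq1$, then
\[
v=r^\alpha\Bigl(1+\sum_{j=1}^m c_jr^{-2j\alpha}+o(r^{-2m\alpha})\Bigr),
\]
where $c_j$ depends only on $\alpha$ and the first $j$ derivatives of $g_+$ at $1$. For $m=3$ this gives $v=r^\alpha-a_\gamma r^{-\alpha}+b_\gamma r^{-3\alpha}+O(r^{-5\alpha})$.
\item If $k>2\alpha-1$, then $v\sim Ar^d$, where $d=(k+1)/\kappa$ and $A^\kappa=c/d$.
\item If $k=2\alpha-1$, then $\log v\sim\frac{c}{2\alpha}r^{2\alpha}$.
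\end{enumerate}
\end{maintheorem}

In \cite{TS} the remainder for $m=3$ is $o(r^{-4\alpha})$. For the next theorem let $\Omega_R=\{x\in\rr^n:|x|<R\}$.

\begin{maintheorem}\label{thm:B}
In \textup{(a)} and \textup{(b)}, suppose that $B$ is entire and that $M$ is a connected, properly immersed $\gamma$-translator without boundary. Suppose that $M$ is bounded over some ball $\Omega_{R_0}$ and lies in a continuous graph over its complement. Then $M$ is the graph of some $u\in\mathcal C^2(\rr^n)$. Fix $c\in\rr$ and put $\varphi(x)=u(x)-u_B(|x|)-c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ is convex and $\varphi\to0$ at infinity, then $\varphi=0$.
\item If $M$ is strictly convex and $|D\varphi(x)|=o\bigl(u_B'(|x|)/|x|\bigr)$ at infinity, then $\varphi$ is constant.
\item Let $R<\infty$, and let the graph of $u\in\mathcal C^2(\Omega_R)$ be a strictly convex $\gamma$-translator with $|Du|\to\infty$ at $\partial\Omega_R$. Then $R_\gamma=R$ and the graph is a vertical translate of $B$. In particular, $B$ has finite height if $u$ is continuous on $\overline\Omega_R$.
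\end{enumerate}
\end{maintheorem}

In \cite{TS}, $\gamma$ is smooth on $\Gamma_+$ and part (c) assumes continuity up to the boundary. Part (b) is proved there in three growth regimes, under a bound on $|\varphi|+|D\varphi|$ that implies ours.

Catenoids require an extension $\widehat\gamma$ of $\widetilde\gamma$ that changes sign. \emph{Neck data} consist of such an extension, a number $\rho>0$, an open interval $\mathcal A\supset[-\rho,0]$, and a continuous strictly increasing function $\Psi$ on $\mathcal A$ such that
\[
\Psi(-\rho)=0,\qquad \widehat\gamma(ay,y)=\sgn(y)|y|^\alpha\Psi(a)\quad\text{for }a\in\mathcal A,\ y\neq0 .
\]
A \emph{neck of radius $R$} is a germ of a unit speed $\mathcal C^2$ curve $(r(s),u(s))$, with tangent $(\cos\theta,\sin\theta)$, such that
\[
(r,u,\theta)(0)=(R,0,\tfrac\pi2),\qquad \widehat\gamma(\dot\theta,r^{-1}\sin\theta)=\cos\theta,\qquad r\dot\theta/\sin\theta\in\mathcal A .
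\]
We shall see that both of its halves solve \eqref{eq:slope} for the branch
\[
g_0(y)=y\,\Psi^{-1}\bigl(\sgn(y)|y|^{-\alpha}\bigr).
\]
The upper half is continued by \eqref{eq:slope} along $g_0$ and then $g_+$. The lower half is continued along a \emph{lower branch}. By this we mean a continuous function $g_-:(-\infty,y_-)\to(0,\infty)$, with $y_-\leq0$, that satisfies $\widehat\gamma(g_-(y),y)=1$ and equals $g_0$ near $-\infty$.

A lower branch has \emph{order} $q\in\rr$ if $y_-=0$ and $g_-(y)\sim c_-|y|^{-q}$ as $y\to0^-$, with $c_->0$. A branch of order $q\geq0$ is \emph{matched} if $I=(0,1)$ and $g_+(y)\sim c_+y^{-q}$ as $y\to0^+$, where $c_+>0$, and $c_+=c_-$ if $q=0$. A matched branch is followed by $g_+$.

\begin{maintheorem}\label{thm:C}
Let $\gamma$ be normalized $1$-nondegenerate, with neck data and a lower branch $g_-$. Each $R>0$ is the radius of exactly one neck. Its continuation is unique and sweeps out an embedded hypersurface $W_R$. The upper side reaches $y=1$ at a finite radius, after which it is a complete positive end. The lower side behaves as follows.
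\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Axis-crossing with regular matching ($q=0$, matched).} The slope changes sign once, and beyond that circle the side is a complete positive end. So $W_R$ is complete, with two positive ends.
\item \emph{Finite angle ($q=-1$).} The side is a graph over $(R,\infty)$. Its slope is negative and equals $-r^{\ell+o(1)}$ at infinity, where $\ell=\lim_{y\to0^-}g_-(y)/y=-c_-$. So $W_R$ is complete, with one positive end.
\item \emph{Fractional zero output ($-1<q<0$).} The side stops at a finite radius, with horizontal tangent planes.
\item \emph{Regularity-limited ($y_-<0$).} The side stops at a finite radius. If $g_-$ extends to a lower branch of order $-1$, then \textup{(ii)} applies to the extension. If it extends to a matched lower branch of order $q>0$, then the conclusions of \textup{(i)} hold. In that case the meridional curvature diverges at the circle where the slope vanishes. The surface is $\mathcal C^{1,1/(q+1)}$ across this circle, and the exponent is sharp.
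\end{enumerate}
\end{maintheorem}

This contains \cite[Theorem C]{TS}. Indeed, the maximal regular continuation of \cite{TS} and its extensions are lower branches. The matching graphs of \cite{TS} lie in the positive quadrant for $y>0$, so they are parts of $g_+$, and either matching condition of \cite{TS} makes the branch matched in our sense. We do not need $\alpha>\frac12$, the Lipschitz condition at the neck, or the differentiability and monotonicity of $g_-$.

\begin{maintheorem}\label{thm:D}
If $B$ is entire, no convex $\gamma$-translator is the graph of a function on a bounded domain that tends to $+\infty$ at the boundary.
\end{maintheorem}

\subsection{Relation to previous work}
We know of no proofs of these theorems in this generality other than those of \cite{TS}. Special cases with $\alpha=1$ appear in \cite{CSS,MSS,CLV,RT}. Our proofs differ from those of \cite{TS} in three places.

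\emph{Catenoids.} The proof in \cite{TS} develops a comparison principle, level barriers and power barriers, and has a separate continuation argument for each transition. Here the continuation is done once, in Lemma \ref{lem:key}, with the phase as the independent variable. A local precursor is in \cite[Section 4]{TS}, where the slope is the variable near the singular circle, and Peano's theorem is combined with monotonicity. With the phase, this reasoning applies to a whole side, starting at the neck.

\emph{Rigidity.} Parts (b) and (c) of Theorem \ref{thm:B} are proved in \cite{TS} by two moving plane arguments, following \cite{MSS,TS2}. The first needs separation estimates derived from Theorem \ref{thm:A}. We deduce both parts from Proposition \ref{prop:symmetry}, in which no plane moves. The device of comparing a reflected support function with linear functions is due to Chow--Gulliver \cite{CG}, for flows of closed convex hypersurfaces. We apply it to the Legendre transform, a standard tool for Monge--Amp\`ere equations, and show that the hypotheses of (b) and (c) supply the required bound at infinity.

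\emph{Asymptotics.} The expansions in \cite{CSS,RT,TS} are improved one order at a time, in five rounds in \cite{TS}. We keep the rescaling of \cite{TS} and the contraction argument of \cite{CSS}, but subtract the whole formal solution first, so that one round suffices.

The phase equation, the limit of the phase and the leading degenerate asymptotics are obtained essentially as in \cite{R,TS}. The graph property, Theorem \ref{thm:B}(a) and Theorem \ref{thm:D} already have short proofs in \cite{TS}, and we follow them.

\subsection{Organization}
Section \ref{sec:prelim} derives the phase equation. Section \ref{sec:ends} proves Theorem \ref{thm:A}, Section \ref{sec:cat} proves Theorem \ref{thm:C}, and Section \ref{sec:rigid} proves Theorems \ref{thm:B} and \ref{thm:D}. The last subsections of Sections \ref{sec:ends} and \ref{sec:cat} recover refinements stated in the body of \cite{TS}; the four theorems do not depend on them. Section \ref{sec:further} records a question left open.

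\section{The rotational ansatz and the phase equation}\label{sec:prelim}

\subsection{The phase equation}
A rotational graph has meridional curvature $v'(1+v^2)^{-3/2}$, rotational curvature $r^{-1}v(1+v^2)^{-1/2}$, and $\langle\nu,e_{n+1}\rangle=(1+v^2)^{-1/2}$. By homogeneity, \eqref{eq:translator} says that $\widetilde\gamma\bigl(v'(1+v^2)^{-1-\beta},y\bigr)=1$, which is \eqref{eq:slope}.

The function $f$ is odd, $f(v)\sim v^{1/\alpha}$ at $+\infty$, and
\[
f'(v)=(1+v^2/\alpha)(1+v^2)^{-1-\beta}.
\]
Hence $f$ is an increasing diffeomorphism of $\rr$. Differentiating $ry=f(v)$ shows that \eqref{eq:slope} is equivalent to
\begin{equation}\label{eq:phase}
ry'=\Phi(r,y):=\Bigl(1+\frac{v^2}{\alpha}\Bigr)g(y)-y,\qquad v=f^{-1}(ry).
\end{equation}
Where $v\neq0$, it is also equivalent to $rv'=v(1+v^2)g(y)/y$, that is, to
\begin{equation}\label{eq:sine}
\frac{d\log S}{d\log r}=\frac{g(y)}{y},\qquad S=\frac{|v|}{\sqrt{1+v^2}} .
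\end{equation}

\subsection{The positive branch}\label{sub:branch}
The function $\Psi_+(a)=\widetilde\gamma(a,1)$ has positive derivative on $(0,\infty)$, and homogeneity gives
\[
g_+(y)=y\,\Psi_+^{-1}(y^{-\alpha}).
\]
So $I$ is an open interval, $g_+$ is $\mathcal C^1$, and $g_+'=-\partial_y\widetilde\gamma/\partial_x\widetilde\gamma<0$. The point $y_*=\widetilde\gamma(1,1)^{-1/\alpha}\in I$ satisfies $g_+(y_*)=y_*$.

In the degenerate case $\sup I=\infty$. In the normalized nondegenerate case $\sup I=1$ and $\Psi_+$ is defined near $0$. The same formula then extends $g_+$ across $1$, with $g_+(1)=0$ and $g_+'(1)<0$. The extension is $\mathcal C^m$ near $1$ if $\widetilde\gamma$ is $\mathcal C^m$ near $(0,1)$.

\section{Asymptotics of positive ends}\label{sec:ends}

\subsection{The limit of the phase}

\begin{lemma}\label{lem:limit}
Every positive end satisfies $y\geq\min\{y(r_0),y_*\}$. If $\gamma$ is normalized $1$-nondegenerate or $1$-degenerate, then $v\to\infty$ and $y\to\sup I$ as $r\to r_+$. In the first case $r_+=\infty$.
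\end{lemma}

\begin{proof}
The slope is positive and increasing. Where $y\leq y_*$ we have $g_+(y)\geq y$, so $y'>0$ by \eqref{eq:phase}. This proves the lower bound.

Suppose that $r_+<\infty$. Since $v$ is monotone, $y$ has a limit at $r_+$. By maximality this limit is not in $I$, so it is $\sup I$. In the degenerate case it follows that $f(v)=ry\to\infty$. In the nondegenerate case $v$ is bounded and $ry'\to-1$, which is impossible when $y\to1$ from below.

Suppose that $r_+=\infty$. The lower bound gives $v\to\infty$. Fix $\eta\in I$. For large $r$,
\[
ry'\geq(1+v^2/\alpha)g_+(\eta)-\eta\geq1\qquad\text{whenever }y\leq\eta .
\]
Since $\int^\infty dr/r=\infty$, the phase eventually exceeds $\eta$ and stays above it.
\end{proof}

The definition of a positive end in \cite{TS} also asks that $y>y_*$. By the proof above, this condition persists once it holds, and in both cases of the lemma it holds eventually.

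\subsection{The nondegenerate case}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(i)}]
Put $t=r^{2\alpha}$, $\xi=1/t$ and $V=r^{-\alpha}v$. By Lemma \ref{lem:limit}, $r_+=\infty$ and $V\to1$. Equation \eqref{eq:slope} becomes
\begin{equation}\label{eq:V}
\frac{dV}{dt}=F(V,\xi):=\frac{(V^2+\xi)^{1+\beta}}{2\alpha}\,g_+\bigl(V(V^2+\xi)^{-\beta}\bigr)-\frac{\xi V}{2}.
\end{equation}
The function $F$ is $\mathcal C^m$ near $(1,0)$, with $F(1,0)=0$ and $\partial_VF(1,0)=-\mu$, where $\mu=-g_+'(1)/(2\alpha^2)>0$.

For $Y(\xi)=1+c_1\xi+\cdots+c_m\xi^m$, let $E(\xi)=F(Y(\xi),\xi)+\xi^2Y'(\xi)$. Then $E(0)=0$. The $j$th Taylor coefficient of $E$ is $-\mu c_j$ plus an expression in $c_1,\ldots,c_{j-1}$ and the derivatives of $F$ at $(1,0)$ of order at most $j$. We can therefore choose $c_1,\ldots,c_m$ so that $E=o(\xi^m)$.

Let $Z=t^m\bigl(V-Y(1/t)\bigr)$. By the mean value theorem,
\[
\frac{dZ}{dt}=\frac mtZ+t^m\bigl(F(V,\xi)-F(Y,\xi)+E\bigr)=\bigl(-\mu+o(1)\bigr)Z+o(1).
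\]
Given $\eps>0$, for large $t$ the function $|Z|$ decreases at rate at least $\mu\eps/2$ whenever $|Z|\geq\eps$. Hence $Z\to0$, which is the expansion.
\end{proof}

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{thm:A}\textup{(ii)} and \textup{(iii)}]
Since $y=r^{-1}v^{1/\alpha}(1+v^{-2})^{-\beta}$, equation \eqref{eq:slope} can be written as
\begin{equation}\label{eq:deg}
v^{\kappa-1}v'=r^k\,(1+v^{-2})^{1+\beta(k+1)}\,y^kg_+(y).
\end{equation}
By Lemma \ref{lem:limit}, the right side is $(c+o(1))r^k$ as $r\to r_+$. The left side is the derivative of $v^\kappa/\kappa$ if $\kappa>0$, and of $\log v$ if $\kappa=0$. This primitive tends to infinity, so $r_+=\infty$. By integration, it is asymptotic to $cr^{k+1}/(k+1)$.
\end{proof}

\subsection{Coefficients and lower order terms}

\begin{remark}
Let $a_1=-g_+'(1)$ and $a_2=\frac12g_+''(1)$. For $V=1-a\xi+b\xi^2$ we have, up to $O(\xi^3)$,
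\begin{align*}
v'(1+v^2)^{-1-\beta}&=\alpha\xi+\alpha\bigl(a-(1+\beta)(1-2a)\bigr)\xi^2,\\
y&=1-(a/\alpha+\beta)\xi+(b/\alpha+P)\xi^2,
\end{align*}
where $P=\frac12\beta(1-2a)\bigl(1+\beta(1-2a)\bigr)-\beta a^2$. Equating the first line with $g_+(y)$ determines $a=a_\gamma$ and $b=b_\gamma$:
\[
a_\gamma=\frac{\alpha^2}{a_1}-\alpha\beta,\qquad
b_\gamma=\frac{\alpha^2\bigl((1+\beta)(1-2a_\gamma)-a_\gamma\bigr)}{a_1}+\frac{\alpha^3a_2}{a_1^3}-\alpha P .
\]
\end{remark}

\begin{remark}
By \eqref{eq:V}, two nondegenerate positive ends satisfy $\frac{d}{dt}(V_1-V_2)=(-\mu+o(1))(V_1-V_2)$. So their slopes differ by $O(e^{-\mu r^{2\alpha}/2})$. The slope of $B$ is a positive end, by strict convexity. Hence the height of every such end is $u_B+C+o(1)$ for some constant $C$.
\end{remark}

\begin{remark}
Suppose that $g_+(y)=cy^{-k}+(c'+o(1))y^{-2k-1}$ and $\kappa\geq2$. By Theorem \ref{thm:A}(ii), the right side of \eqref{eq:deg} is $cr^k\bigl(1+(K+o(1))r^{-2d}\bigr)$, where
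\[
K=\bigl(1+\beta(k+1)\bigr)A^{-2}+(c'/c)A^{-(k+1)/\alpha}.
\]
Since $k+1-2d=d(\kappa-2)$, integrating \eqref{eq:deg} again gives
\[
v-Ar^d=\begin{cases}\bigl(AK/(\kappa-2)+o(1)\bigr)r^{-d},&\kappa>2,\\ \bigl(AKd+o(1)\bigr)r^{-d}\log r,&\kappa=2.\end{cases}
\]
\end{remark}

\section{Catenoidal translators}\label{sec:cat}

We assume the hypotheses of Theorem \ref{thm:C}. We use Peano's theorem \cite[Chapter II]{H}: an ordinary differential equation with continuous right side on an open set has local solutions, and each one extends until it leaves every compact subset.

\subsection{The neck}

\begin{lemma}\label{lem:neck}
A neck of radius $R$ exists. The halves $s>0$ and $s<0$ of any such neck are graphs over a right neighborhood of $R$ that solve \eqref{eq:slope} with $g=g_0$. Their phases tend to $+\infty$ and $-\infty$, respectively, as $r\to R$.
\end{lemma}

\begin{proof}
The conditions defining a neck are equivalent to
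\begin{equation}\label{eq:neck}
\dot r=\cos\theta,\qquad\dot u=\sin\theta,\qquad
\dot\theta=\frac{\sin\theta}{r}\,\Psi^{-1}\Bigl(\frac{r^\alpha\cos\theta}{\sin^\alpha\theta}\Bigr),
\end{equation}
with initial value $(R,0,\pi/2)$. The right side is continuous near that point, so a solution exists.

Every solution has $\dot\theta(0)=-\rho/R<0$. Thus $\dot r$ has the sign of $s$ for small $s$, and each half is a graph whose slope $v=\tan\theta$ tends to $\pm\infty$ as $s\to0^\pm$. Since $|f(v)|=\sin\theta\,|\cos\theta|^{-1/\alpha}$, the argument of $\Psi^{-1}$ in \eqref{eq:neck} is $\sgn(y)|y|^{-\alpha}$. Therefore
\[
rv'=r(1+v^2)\dot\theta/\cos\theta=v(1+v^2)g_0(y)/y,
\]
which is \eqref{eq:slope}.
\end{proof}

\subsection{The phase as a parameter}
To each side we attach an oriented interval $J$ and a function $g$ on it.
\begin{itemize}
\item For the upper side, $J=[1,\infty)$ is traversed downward and $g=g_0$. Since $\Psi(0)=1$, we have $g\leq0$.
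\item For the lower side, $J=(-\infty,y_-)$ is traversed upward and $g=g_-$. If the branch is matched, we enlarge $J$ to $(-\infty,y_*)$, with $g=g_+$ on $(0,y_*)$ and $g(0)=\lim_{y\to0}g(y)\in(0,\infty]$. In either case $g>\max\{y,0\}$.
\end{itemize}
In \eqref{eq:phase}, the factor $1+v^2/\alpha$ is at least $1$ and is nondecreasing in $r$ for fixed $y$. So on each side $\Phi$ has a fixed sign, and
\begin{equation}\label{eq:bound}
|\Phi(r,y)|\geq|g(y)-y|>0,\qquad |\Phi(r,y)|\text{ is nondecreasing in }r .
\end{equation}
With the convention $1/\infty=0$, the function $1/\Phi$ is continuous on $(0,\infty)\times J$.

\begin{lemma}\label{lem:key}
The problem
\begin{equation}\label{eq:key}
\frac{d\log r}{dy}=\frac1{\Phi(r,y)},\qquad r(y)\to R\ \text{ as }|y|\to\infty,
\end{equation}
has a solution on all of $J$. It is unique on every unbounded subinterval of $J$, and it increases strictly in the direction of travel.
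\end{lemma}

\begin{proof}
Lemma \ref{lem:neck} and \eqref{eq:phase} give a solution for large $|y|$. The right side of \eqref{eq:key} is bounded by $1/|g(y)-y|$, which is locally bounded on $J$. So $\log r$ cannot blow up, and the solution extends to $J$. It is strictly monotone because $1/\Phi$ vanishes at most at $y=0$.

Let $r_1$ and $r_2$ be two solutions. In the direction of travel, $\log r_i$ grows at the rate $1/|\Phi(r_i,y)|$, which is nonincreasing in $r_i$. Hence $(\log r_1-\log r_2)^2$ does not increase. It tends to zero at the infinite end, so it vanishes.
\end{proof}

Inverting $r(y)$ and setting $v=f^{-1}(ry)$, we obtain a continuous slope. It solves \eqref{eq:slope}, except at $y=0$ when $g(0)=\infty$. Conversely, by \eqref{eq:phase} and \eqref{eq:bound}, any neck and any continuation with phase in $J$ give a solution of \eqref{eq:key}. Thus the neck and its continuations over $J$ are unique.

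\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{The upper side.} By Lemma \ref{lem:key}, the phase reaches $1$ at the finite radius $r(1)$. Near $y=1$ the function $g_0$ is the $\mathcal C^1$ extension of $g_+$ from Subsection \ref{sub:branch}, and $ry'=-1$ at $y=1$. So the solution continues uniquely and its phase enters $I$. From there it is a positive end, defined up to $r=\infty$ by Lemma \ref{lem:limit}.

\emph{The case $y_-<0$.} Here $\Phi\geq|y_-|$, so $r(y)$ has a finite limit at $y_-$. The slope $v=f^{-1}(ry)$ also has a finite limit, and so does $v'$ if $g_-$ does. This is the first assertion of (iv).

\emph{The case $q=-1$.} The slope is negative and increasing, hence bounded as $y\to0^-$. Thus $\Phi=O(|y|)$, and \eqref{eq:key} gives $r\to\infty$. By \eqref{eq:sine}, $S=r^{\ell+o(1)}$, and so $v=-r^{\ell+o(1)}$. This gives (ii).

\emph{The case $q>-1$.} Now $1/\Phi\leq1/g$ is integrable at $0^-$, so $r(y)$ tends to a finite limit $r_*$. Then $f(v)=ry\to0$ and $\Phi\sim c_-|y|^{-q}$. From \eqref{eq:key} and \eqref{eq:slope},
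\begin{equation}\label{eq:rates}
|r-r_*|\sim\frac{r_*|y|^{q+1}}{(q+1)c_-},\qquad v\sim r_*y,\qquad v'\sim c_-|y|^{-q}.
\end{equation}
For $q<0$ this gives (iii).

If the branch is matched, the solution of Lemma \ref{lem:key} passes through $y=0$, and \eqref{eq:rates} holds for $y\to0^+$ with $c_+$ in place of $c_-$. Beyond $r_*$ the phase lies in $I$. So the side is a positive end, defined up to $r=\infty$ by Lemma \ref{lem:limit}. For $q=0$ we have $v(r_*)=0$ and $v'(r_*)=c_->0$, which gives (i).

For $q>0$, \eqref{eq:rates} shows that $v'$ is comparable to $|r-r_*|^{-q/(q+1)}$ on both sides of $r_*$. So the meridional curvature diverges and, by integration, $v$ is H\"older continuous with exponent $1/(q+1)$. The exponent is sharp because $|v|$ is comparable to $|r-r_*|^{1/(q+1)}$. This gives the rest of (iv).

\emph{Embeddedness and completeness.} Let $v^+$ and $v^-$ be the slopes of the two sides on their common interval. The upper phase lies in $I\cup[1,\infty)$ and the lower phase lies in $(-\infty,0]\cup I$. So at a radius where $v^+=v^-$, the common phase is in $I$. Near that radius both slopes solve the same $\mathcal C^1$ equation, and they agree. The set $\{v^+=v^-\}$ is therefore open and closed. It omits the radii near $R$, so it is empty and $v^+>v^-$.

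By integration, the two graphs meet only at the neck, and $W_R$ is embedded. When both graphs extend to $r=\infty$, it is properly embedded and hence complete.
\end{proof}

\subsection{Regularity, flat ends and small necks}

\begin{remark}
By \eqref{eq:slope}, the profile is $\mathcal C^{j+2}$ wherever the branch is $\mathcal C^j$. At the neck, \eqref{eq:neck} reads $\dot\theta=G(r^{-1}\sin\theta,\cos\theta)$ with $G(y,z)=y\Psi^{-1}(zy^{-\alpha})$. So the profile is $\mathcal C^{2,\sigma}$ or $\mathcal C^{j+2}$ there if $G$ is $\mathcal C^{0,\sigma}$ or $\mathcal C^j$ near $(R^{-1},0)$.
\end{remark}

\begin{remark}
In case (ii) the lower height is bounded if $\ell<-1$ and tends to $-\infty$ if $\ell>-1$. We always have $\ell<-\rho$, since otherwise $\ell\in\mathcal A$ and $1=|y|^\alpha|\Psi(g_-(y)/y)|\to0$. If $g_-(y)/y=\ell+O(|y|^\delta)$ with $\delta>0$, the right side of \eqref{eq:sine} is $\ell+O(r^{-\delta})$. Then $v\sim-Cr^\ell$ for some $C>0$, and the asymptotics of the height follow by integration.
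\end{remark}

\begin{proposition}
On the upper side let $y_0=1$. On the lower side fix $y_0\leq y_-$, and assume that $y_0<0$ or that the branch has order $q>-1$. Then
\[
\frac{\log r(y_0)}{\log R}\to\frac{\rho}{1+\rho}\qquad\text{as }R\to0 .
\]
On the lower side, the height at the radius $r(y_0)$ tends to zero.
\end{proposition}

\begin{proof}
Given $0<\eps<\rho/2$, choose $N>|y_0|$ so that $|g(y)/y+\rho|\leq\eps$ for $|y|\geq N$. Let $r_N$ be the first radius where $|y|=N$. By \eqref{eq:bound} and \eqref{eq:key}, $\log(r(y_0)/r_N)$ is bounded independently of $R$.

Since $S\to1$ at the neck, \eqref{eq:sine} shows that at $r_N$
\[
S=(R/r_N)^{\rho'}\ \text{ with }|\rho'-\rho|\leq\eps,\qquad |f(v)|=Nr_N .
\]
If $r_N$ stayed away from zero along a sequence $R\to0$, the first identity would force $v\to0$, against the second. So $r_N\to0$ and $S\sim Nr_N$. Hence $(1+\rho')\log r_N=\rho'\log R+O(1)$. Letting $R\to0$ and then $\eps\to0$ gives the limit.

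In particular $r_N\geq2R$ for small $R$. On $(R,2R]$ we then have $S\leq(R/r)^{\rho/2}$, that is, $|v|\leq((r/R)^\rho-1)^{-1/2}$. So $|u(2R)|\leq CR$ and $|v(2R)|\leq C$. On the lower side $|v|$ decreases up to $r(y_0)$, and therefore $|u(r(y_0))|\leq C(R+r(y_0))\to0$.
\end{proof}

\section{Uniqueness of the bowl and graphs over bounded domains}\label{sec:rigid}

\subsection{Linearization}
We use Hopf's maximum principle \cite[Theorems 3.1 and 3.5]{GT}. Let $w\in\mathcal C^2$ solve $a^{ij}w_{ij}+b^iw_i=0$ on a domain, with continuous coefficients and $(a^{ij})>0$. If $w$ attains its maximum or minimum, it is constant. In particular, on a relatively compact subdomain it is bounded by its extreme boundary values.

The principal curvatures of the graph of $u$ are the eigenvalues of $W(Du,D^2u)$, where
\[
W(p,X)=(1+|p|^2)^{-1/2}\,TXT,\qquad T=(\mathrm{Id}+p\otimes p)^{-1/2}.
\]
So \eqref{eq:translator} reads $\mathcal F(Du,D^2u)=0$, with
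\[
\mathcal F(p,X)=\gamma\bigl(\lambda(W(p,X))\bigr)-(1+|p|^2)^{-1/2}.
\]
This operator is $O(n)$-invariant, and its domain contains every $(p,X)$ with $X>0$.

By \cite{L}, the function $W\mapsto\gamma(\lambda(W))$ is differentiable, and its gradient at $U\diag(\lambda)U^T$, $U\in O(n)$, is $U\diag(\nabla\gamma(\lambda))U^T$. This gradient is positive definite, and it is continuous because $O(n)$ is compact. Hence $\mathcal F$ is $\mathcal C^1$ and $\partial_X\mathcal F>0$.

The next lemma is the graphical form of the tangency principle of \cite{TS2}.

\begin{lemma}\label{lem:hopf}
Let the graphs of $u_0$ and $u_1$ over a domain be $\gamma$-translators, the first convex and the second strictly convex. If $u_0-u_1$ attains its maximum or minimum, it is constant.
\end{lemma}

\begin{proof}
Let $u_t=(1-t)u_0+tu_1$. Since $D^2u_t>0$ for $0<t\leq1$, the function $\mathcal F(Du_t,D^2u_t)$ is defined for $0\leq t\leq1$. Integrating its derivative in $t$ gives a linear equation of the above form for $u_0-u_1$.
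\end{proof}

\subsection{A criterion for symmetry}
We write $|x\wedge p|$ for the area of the parallelogram spanned by $x$ and $p$. Thus $|x\wedge p|/|p|$ is the length of the component of $x$ orthogonal to $p$.

\begin{proposition}\label{prop:symmetry}
Let $0<R\leq\infty$, and let the graph of $u\in\mathcal C^2(\Omega_R)$ be a strictly convex $\gamma$-translator. Assume that
\begin{equation}\label{eq:criterion}
|Du(x)|\to\infty\quad\text{and}\quad\frac{|x\wedge Du(x)|}{|Du(x)|}\to0\qquad\text{as }|x|\to R .
\end{equation}
Then $R=R_\gamma$ and $u(x)-u_B(|x|)$ is constant.
\end{proposition}

\begin{proof}
The map $Du:\Omega_R\to\rr^n$ is an injective, proper local diffeomorphism, so it is onto. The Legendre transform, given by $\psi(Du(x))=\langle x,Du(x)\rangle-u(x)$, is therefore a $\mathcal C^2$ function on $\rr^n$. At $p=Du(x)$ it satisfies $D\psi(p)=x$ and $D^2\psi(p)=D^2u(x)^{-1}$. Hence
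\[
\mathcal G(p,D^2\psi)=0,\qquad\text{where }\mathcal G(p,Y)=-\mathcal F(p,Y^{-1}).
\]
The operator $\mathcal G$ is $O(n)$-invariant and involves neither $\psi$ nor $D\psi$. On the convex set $\{Y>0\}$ we have $\partial_Y\mathcal G=Y^{-1}(\partial_X\mathcal F)Y^{-1}>0$.

Fix a unit vector $e$, and put $p^*=p-2\langle p,e\rangle e$ and $w(p)=\psi(p)-\psi(p^*)$. Both terms solve the same equation, so
\[
a^{ij}w_{ij}=0\qquad\text{on }\rr^n
\]
with $(a^{ij})$ continuous and positive definite. Linear functions solve this equation too.

Let $\eps(L)$ be the maximal length of the tangential gradient of $\psi$ on the sphere $|p|=L$. That gradient is the component of $x$ orthogonal to $Du(x)$, so \eqref{eq:criterion} gives $\eps(L)\to0$ as $L\to\infty$. The points $p$ and $p^*$ are joined in this sphere by an arc of length at most $\frac\pi2|p-p^*|=\pi|\langle p,e\rangle|$. Consequently
\[
|w(p)|\leq\pi\eps(L)\langle p,e\rangle
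\]
on the curved boundary of the half-ball $\{|p|<L,\ \langle p,e\rangle>0\}$. On its flat boundary both sides vanish. By the maximum principle the inequality holds in the half-ball, and letting $L\to\infty$ gives $w=0$. Since $e$ is arbitrary, $\psi$ is radial, and so is $u$.

For $s<\min\{R,R_\gamma\}$, the function $u(x)-u_B(|x|)$ is now constant on $\partial\Omega_s$. By Lemma \ref{lem:hopf} it is constant in $\Omega_s$. Finally, $R\leq R_\gamma$ because $R_\gamma$ is maximal, and $R\geq R_\gamma$ because $|Du|\to\infty$.
\end{proof}

\subsection{Rigidity and nonexistence}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\langle\nu,e_{n+1}\rangle=\gamma(\lambda)>0$, the vertical projection $M\to\rr^n$ is a local diffeomorphism. It is proper, because the immersion is proper and $M$ is bounded over each compact set. So it is a covering of $\rr^n$, hence a diffeomorphism, and $M$ is an entire graph.

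(a) A function that tends to zero at infinity attains its maximum or its minimum. By Lemma \ref{lem:hopf}, $\varphi$ is constant, hence zero.

(b) Since $B$ is strictly convex, $u_B'$ is a positive end on $[1,\infty)$. The lower bound of Lemma \ref{lem:limit} gives $u_B'\to\infty$. From $Du=u_B'(|x|)\,x/|x|+D\varphi$ we get
\[
|Du|\sim u_B'(|x|),\qquad |x\wedge Du|\leq|x|\,|D\varphi|=o\bigl(u_B'(|x|)\bigr).
\]
So Proposition \ref{prop:symmetry} applies with $R=\infty$.

(c) The convex function $u$ is bounded below on $\Omega_R$. Let $x_j\to x_\infty\in\partial\Omega_R$, with $Du(x_j)/|Du(x_j)|\to e$. For each $z\in\Omega_R$, convexity gives
\[
\langle Du(x_j),z-x_j\rangle\leq u(z)-\inf u .
\]
Dividing by $|Du(x_j)|$ and passing to the limit, we find $\langle e,z\rangle\leq\langle e,x_\infty\rangle$ for all $z\in\Omega_R$. Thus $x_\infty=Re$ and $|x_\infty\wedge e|=0$. By compactness \eqref{eq:criterion} holds, and Proposition \ref{prop:symmetry} applies.
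\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $u$ were such a function, then $u(x)-u_B(|x|)$ would tend to $+\infty$ at the boundary. It would be nonconstant and attain its minimum, against Lemma \ref{lem:hopf}.
\end{proof}

\section{Further directions}\label{sec:further}

The quotient in \eqref{eq:criterion} is bounded for every horizontal translate of an entire bowl, so convergence to zero cannot be weakened to boundedness. The criterion concerns angular derivatives, and it does not answer the corresponding question about heights, raised in \cite[Section 8]{TS}.

\begin{op}
Suppose that $B$ is entire and that $u_B'$ has power growth. If an entire convex translating graph satisfies $u(x)-u_B(|x|)=o(u_B'(|x|))$, must it be a vertical translate of $B$?
\end{op}

\end{document}
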